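\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
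\newtheorem{notation}[theorem]{Notation and Remark}
\newtheorem{example}[theorem]{Example}

\title[Trigonal curves and cubic fibrations]{On the Betti tables of trigonal curves and cubic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all graded Betti numbers of the section ring of every very ample
line bundle on every trigonal curve. The answer is a closed formula, valid in
any degree and any characteristic, and it yields an exact criterion for
property $N_p$. It comes from a decomposition of the Betti table of any variety
fibered over $\P^1$ in arithmetically Cohen-Macaulay schemes of degree three
and codimension two. The same decomposition gives the whole Betti table of
every toric surface of lattice width three.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $L$ be a globally generated line bundle on a projective variety
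$X$ over an algebraically closed field $\Bbbk$. The section ring
$R(X,L)=\bigoplus_{q\geq 0}H^0(X,L^q)$ is a graded module over
$S=\Sym H^0(X,L)$, and it is the homogeneous coordinate ring of $X$ when $L$
defines a projectively normal embedding. Put
\begin{equation*}
\beta_{p,q}=\beta_{p,q}(X,L):=\dim_{\Bbbk}\Tor^S_p(R(X,L),\Bbbk)_{p+q}.
\end{equation*}
These numbers form the Betti table $\beta(X,L)$, with columns indexed by $p$
and rows by $q$. We say that $L$ satisfies \textit{property $N_p$} if
$\beta_{i,q}=0$ for all $i\leq p$ and $q\geq 2$. Much more is known about which
entries of $\beta(X,L)$ vanish than about the values of the other entries.

Our goal is to find these values for all linearly normal embeddings of
trigonal curves.

Let $C$ be a smooth complex curve of genus $g\geq 2$ and let $L$ have degree
$d$. M.~Green \cite{G1} proved that $N_p$ holds if $d\geq 2g+1+p$, and M.~Green
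and R.~Lazarsfeld \cite{GL} described its failure for $d=2g+p$. For $d\gg 0$,
L.~Ein and R.~Lazarsfeld \cite{EL2} showed that the gonality of $C$ determines
the length of the first row. So the shape of $\beta(C,L)$ is known in large
degree. The Hilbert function gives only the differences
$\beta_{p+1,1}-\beta_{p,2}$, and the difficulty in finding the entries
themselves (cf. \cite[Problem 7.3]{EL1}) lies in the range where both terms are
nonzero.

Complete answers are available at the two ends of the gonality stratification.
Hyperelliptic curves can be treated as divisors on surface scrolls (cf.
\cite{P} and \cite{LLP}). Recently, J.~Lee, L.~Li and J.~Park
\cite[Theorem 1.1]{LLP} computed $\beta(C,L)$ for a general curve $C$ under the
assumption $H^1(C,L\otimes\omega_C^{-1})=0$. For a general curve of non-maximal
gonality in large degree, M.~Kemeny \cite{K} found the last nonzero entry of
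the first row. For trigonal curves, the canonical embedding was settled by
F.-O.~Schreyer \cite{S}. G.~Martens and F.-O.~Schreyer \cite{MS} investigated
their special line bundles and the failure of normal generation, and M.~Hoff
\cite{Hof} resolved the embeddings residual to multiples of the trigonal
pencil. A special embedding puts a trigonal curve on a surface scroll. But in
all embeddings of degree at least $2g+2$, and in many others, the curve has
codimension two in its scroll, and the resolution obtained from the scroll need
not be minimal. We are thus left with the following problem.
\medskip

\begin{enumerate}
\item[] {\bf Problem ($\dagger$)}. Let $C$ be a smooth curve of genus $g\geq 2$
with a morphism $\pi:C\to\P^1$ of degree three. Find $\beta(C,L)$ for every
very ample line bundle $L$ on $C$.
\end{enumerate}
\medskip

One entry in the difficult range is known without any generality assumption.

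\begin{theorem}[Theorem 1.3 in \cite{LLP}]\label{thm:LLP}
Let $C$ be a smooth non-hyperelliptic complex curve of genus $g$ and let $L$ be
a line bundle of degree $d\geq 2g+1$ on $C$. Then
\begin{equation*}
\beta_{d-2g,2}(C,L)=\binom{h^0(C,L\otimes\omega_C^{-1})+g-2}{g-1}.
\end{equation*}
\end{theorem}

We solve Problem ($\dagger$) in every characteristic. For nonnegative integers
$f,p,u,v$, define
\begin{equation}\label{eq:PhiPsi}
\begin{split}
\Phi_{f,p}(u,v)&:=\sum_{i\geq 0}(v-i)_+\binom{u+v}{i}\binom{f+1-u-v}{p-i},\\
\Psi_{f,p}(u,v)&:=\sum_{i\geq 0}(i-v)_+\binom{u+v}{i}\binom{f+1-u-v}{p-i}.
\end{split}
\end{equation}
Here $x_+=\max\{x,0\}$. For any integer $x$, we let $\binom{x}{j}$ be
$x(x-1)\cdots(x-j+1)/j!$ if $j\geq 0$ and zero if $j<0$. For $C$ and $\pi$ as
above, put $T:=\pi^*\cO_{\P^1}(1)$ and write
\begin{equation*}
\pi_*\cO_C/\cO_{\P^1}\cong\cO_{\P^1}(-e_1-2)\oplus\cO_{\P^1}(-e_2-2),
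\quad\mbox{where}\quad -1\leq e_1\leq e_2,\quad e_1+e_2=g-2 .
\end{equation*}
The difference $e_2-e_1$ is the \textit{Maroni invariant} of $\pi$.

\begin{theorem}\label{thm:trigonal}
Let $C$ be as in Problem $(\dagger)$ and let $L$ be a line bundle of degree $d$
with $H^1(C,L\otimes T^{-1})=0$. Put $f=d-g-2$. For $p\geq 0$, put
\begin{equation*}
a=2g+1+p-d,\qquad D=L\otimes\omega_C^{-1}\otimes T^{a-1},
\end{equation*}
and
\begin{align*}
u&=(e_1+1-a)_+ +(e_2+1-a)_+, & v&=h^0(C,D),\\
u'&=(a-1-e_1)_+ +(a-1-e_2)_+, & v'&=h^1(C,D).
\end{align*}
Then
\begin{align*}
\beta_{p+1,1}(C,L)&=(p+1)\binom{f}{p+2}+v'\binom{f}{p}+\Psi_{f,p}(u,v),\\
\beta_{p,2}(C,L)&=u'\binom{f}{p-1}+\Phi_{f,p}(u,v).
\end{align*}
The only other nonzero entry of $\beta(C,L)$ is $\beta_{0,0}=1$.
\end{theorem}

The hypothesis on $L$ is automatic for $d\geq 2g+2$. A very ample line bundle
which violates it puts $C$ on a surface scroll. We record that easier case in
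Proposition \ref{prop:surface scroll}, and the two statements together answer
Problem ($\dagger$). Here are two consequences.

\begin{corollary}\label{cor:Np}
In the situation of Theorem \ref{thm:trigonal}, let $1\leq p\leq d-g-1$. Then
$L$ satisfies property $N_p$ if and only if
\begin{equation*}
\mbox{either}\quad a\leq 0\quad\mbox{or}\quad
a\leq e_1+1\ \mbox{ and }\ H^0(C,L\otimes\omega_C^{-1}\otimes T^{a-1})=0 .
\end{equation*}
\end{corollary}

\begin{corollary}\label{cor:large degree}
Let $C$ be as in Problem $(\dagger)$ with $g\geq 4$, and let $L$ be a line
bundle of degree $d$ with $H^1(C,L\otimes\omega_C^{-1})=0$.
\begin{enumerate}
\item[(1)] If $e_2-e_1\leq 3$ and $a=2g+1+p-d\geq 1$, then
\begin{equation*}
\beta_{p+1,1}=(p+1)\binom{d-g-2}{p+2}
+\sum_{j\geq 0}(g-1-2a-j)_+\binom{p+1}{j+1}\binom{g-1-a}{j}.
\end{equation*}
\item[(2)] Two such pairs $(C,L)$ with the same $g$ and $d$ have the same Betti
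table if and only if their Maroni invariants are equal or are both at most $3$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:trigonal} is the one-dimensional case of Theorem
\ref{thm:numerical}, which holds in every dimension. In dimension two it applies
to toric surfaces. Their Betti tables have been the subject of large machine
computations (cf. \cite{CCDL1} and \cite{BCE}), and a formula for the whole table
is known for lattice width at most two (cf. \cite[Corollary 5]{L}). Theorem
\ref{thm:toric} gives such a formula for every polygon of lattice width three.
For rectangles it reads as follows.

\begin{theorem}\label{thm:(3,n)}
Let $X=\P^1\times\P^1$ and $L=\cO_X(3,n)$ with $n\geq 2$. Then
\begin{equation*}
\beta_{p,2}=
\begin{cases}
0 & \mbox{for $p\leq 2n+1$,}\\[3pt]
\displaystyle\sum_{j\geq 0}(j+2p-6n-3)_+\binom{p+1}{j+1}\binom{4n-p}{j}
 & \mbox{for $2n+2\leq p\leq 3n+1$,}\\[14pt]
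\displaystyle 2(p-3n-2)\binom{4n}{p-1}+3(p-2n-1)\binom{4n}{p}
 & \mbox{for $p\geq 3n+2$,}
\end{cases}
\end{equation*}
and for all $p\geq 0$,
\begin{equation*}
\beta_{p+1,1}=\beta_{p,2}+(p+1)\binom{4n}{p+2}+3(2n+1-p)\binom{4n}{p}
+2(3n+2-p)\binom{4n}{p-1}.
\end{equation*}
\end{theorem}

The proofs start from Schreyer's method \cite{S} of resolving a variety inside
a scroll. In our situation the relative resolution has two terms, and all
cancellation between their contributions is carried by Koszul maps of bilinear
pairings. Maps of this kind were used by C.~Bopp \cite{B} to produce extra
syzygies on pentagonal canonical curves. What makes an exact answer possible
here is that the pairings have no zero divisors, because the generic fiber is
integral. This forces the ranks of their Koszul maps to depend on dimensions
only.
\medskip

\noindent {\bf Organization of the paper.} Section 2 sets up Koszul complexes
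of sheaves on $\P^1$ and introduces cubic fibrations. Section 3 contains the
decomposition of their Betti tables. The ranks that occur in it are computed in
Section 4. In Section 5 we treat trigonal curves and toric surfaces, work out
examples, and indicate where the method stops.

\section{Preliminaries}
\noindent From now on the characteristic of $\Bbbk$ is arbitrary.

\begin{notation}\label{not:basic}
(1) Let $\cE$ be a globally generated vector bundle of degree $f$ on $\P^1$ and
put $V=H^0(\P^1,\cE)$. Define $\cM$ by the exact sequence
\begin{equation}\label{eq:evaluation}
0\to\cM\to V\otimes\cO_{\P^1}\to\cE\to 0 .
\end{equation}
Since $\cM$ has no cohomology, $\cM=F\otimes\cO_{\P^1}(-1)$ for a vector space
$F$ of dimension $f$. We fix an isomorphism $H^1(\cO_{\P^1}(-2))\cong\Bbbk$.
After twisting (\ref{eq:evaluation}) by $\cO_{\P^1}(-1)$, the connecting map
becomes an isomorphism $H^0(\cE(-1))\to F$, by which we identify these spaces.
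\smallskip

\noindent (2) Put $\cS=\Sym\cE$. Let $\rho:\P(\cE)=\Proj\cS\to\P^1$ be the
projection and $H$ the tautological divisor class. For sheaves on $\P^1$, round
brackets denote twists by $\cO_{\P^1}(1)$. Square brackets denote shifts of the
grading, so that $\cS[-j]_q=\cS_{q-j}$.
\smallskip

\noindent (3) A graded $\cS$-module $\cW$ and an integer $n$ give a Koszul
complex of sheaves
\begin{equation}\label{eq:Koszul}
\cdots\to\Wedge^{i}V\otimes\cW_{n-i}\overset{\partial}{\longrightarrow}
\Wedge^{i-1}V\otimes\cW_{n-i+1}\to\cdots .
\end{equation}
We write $\cH_{i,n}(\cW)$ for its homology sheaf at
$\Wedge^iV\otimes\cW_{n-i}$.
\smallskip

\noindent (4) A linear map $\mu:A\otimes B\to F$ of finite-dimensional vector
spaces is called a \textit{nonsingular pairing} (or $1$-generic) if
$\mu(x\otimes y)\neq 0$ whenever $x\neq 0$ and $y\neq 0$. Its \textit{Koszul
maps} are
\begin{equation*}
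\gamma_p(\mu):\Wedge^{p-1}F\otimes A\to\Wedge^pF\otimes B^*,\qquad
w\otimes x\mapsto\big(y\mapsto\mu(x\otimes y)\wedge w\big).
\end{equation*}

\noindent (5) Since $(i-v)_+-(v-i)_+=i-v$, Vandermonde's identity gives
\begin{equation}\label{eq:difference}
\Psi_{f,p}(u,v)-\Phi_{f,p}(u,v)=(u+v)\binom{f}{p-1}-v\binom{f+1}{p}
=u\binom{f}{p-1}-v\binom{f}{p}.
\end{equation}
\end{notation}

\begin{lemma}\label{lem:Koszul}
With the above notation, the following hold.
\begin{enumerate}
\item[(1)] $\cH_{n,n}(\cS)=\Wedge^n\cM$, and $\cH_{i,n}(\cS)=0$ for $i\neq n$.
\item[(2)] Let $\cA$ be a graded quotient of $\cS$ and put
$R=\bigoplus_qH^0(\P^1,\cA_q)$. Then
\begin{equation*}
\dim\Tor_i^{\Sym V}(R,\Bbbk)_n=h^0(\cH_{i,n}(\cA))+h^1(\cH_{i+1,n}(\cA)).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally on $\P^1$, the sequence (\ref{eq:evaluation}) splits. The sum over
$n$ of the complexes (\ref{eq:Koszul}) is then the tensor product of
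$\Wedge^\bullet\cM$, with zero differential, and the Koszul resolution of
$\cS_0$ over $\cS$.
\smallskip

\noindent (2) Each $\cA_q$ is globally generated, so $H^1(\cA_q)=0$. Hence the
hypercohomology of (\ref{eq:Koszul}) for $\cW=\cA$ is the homology of its
complex of global sections, which is $\Tor_\bullet(R,\Bbbk)_n$. The spectral
sequence starting from the cohomology of the homology sheaves degenerates,
because only $H^0$ and $H^1$ occur.
\end{proof}

\begin{definition}
Suppose that $\cE$ has rank at least three. A \textit{cubic fibration} is an
integral closed subscheme $X\subset\P(\cE)$ such that, for every closed point
$t\in\P^1$, the fiber $X_t\subset\P(\cE_t)$ is a nondegenerate arithmetically
Cohen-Macaulay subscheme of codimension two and degree three. We then put
$\pi=\rho|_X$ and $L=\cO_X(H)$.
\end{definition}

\begin{lemma}\label{lem:relative resolution}
Let $X\subset\P(\cE)$ be a cubic fibration. Put
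$\cI=\bigoplus_q\rho_*\cI_X(qH)$ and $\cA=\cS/\cI$.
\begin{enumerate}
\item[(1)] There are vector bundles $N_1$ and $N_2$ on $\P^1$, of ranks $3$ and
$2$ and of the same degree, and an exact sequence of graded $\cS$-modules
\begin{equation}\label{eq:HB}
0\to N_2\otimes\cS[-3]\overset{\phi}{\longrightarrow}N_1\otimes\cS[-2]\to\cI\to 0 .
\end{equation}
\item[(2)] $H^0(X,L)=V$ and $R(X,L)=\bigoplus_qH^0(\P^1,\cA_q)$.
\item[(3)] At the generic point of $\P^1$, the map $N_2\otimes N_1^\vee\to\cE$
defined by $\phi$ is a nonsingular pairing of vector spaces over $\Bbbk(\P^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An Artinian reduction of the coordinate ring of $X_t$ has Hilbert function
$(1,2)$, so it is $\Bbbk[x,y]/(x,y)^2$. Thus the minimal resolution of the ideal
of $X_t$ consists of three quadrics and two linear syzygies. In particular
$h^0(\cI_{X_t}(q))$ is independent of $t$. As $X$ is integral, it is flat over
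$\P^1$. By Grauert's theorem, $\cI_q$ is a vector bundle with fibers
$H^0(\cI_{X_t}(q))$. Put $N_1=\cI_2$ and let $N_2$ be the kernel of the
surjection $N_1\otimes\cE\to\cI_3$. Then (\ref{eq:HB}) is exact on every fiber,
and hence exact. On $\P(\cE)$ it becomes
\begin{equation}\label{eq:HB sheaves}
0\to\rho^*N_2(-3H)\to\rho^*N_1(-2H)\to\cI_X\to 0 .
\end{equation}
Since $X$ has codimension two, comparing determinants gives
$\deg N_1=\deg N_2$.
\smallskip

\noindent (2) By (\ref{eq:HB sheaves}), $R^1\rho_*\cI_X(qH)=0$ for $q\geq 1$. So
$\cA_q=\pi_*L^q$ for $q\geq 1$. Also $\cA_1=\cE$ and
$H^0(\cA_0)=\Bbbk=H^0(\cO_X)$.
\smallskip

\noindent (3) The ideal of the generic fiber is prime and contains no linear
form. By the Hilbert-Burch theorem (cf. \cite[Theorem 20.15]{E}), its three
independent quadrics are the maximal minors of the $3\times 2$ matrix $\phi$.
If the pairing were singular, then $\phi$ would have a zero entry in suitable
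bases over $\Bbbk(\P^1)$. A minor involving that entry would be a nonzero
product of two linear forms lying in the ideal, which is impossible.
\end{proof}

\section{A decomposition theorem for $\beta(X,L)$}
\noindent In this section, $X\subset\P(\cE)$ is a cubic fibration and $N_1$,
$N_2$ are the bundles of Lemma \ref{lem:relative resolution}. We split each
Betti number of $(X,L)$ into a contribution of the scroll, a contribution of
$N_1$ or $N_2$ alone, and a term which records their interaction.

For $p\geq 0$, put
\begin{equation*}
A_p:=H^0(N_2(1-p))\quad\mbox{and}\quad
B_p:=H^0(N_1^\vee(p-2))=H^1(N_1(-p))^* .
\end{equation*}
On global sections, the map $N_2\otimes N_1^\vee\to\cE$ induces
\begin{equation*}
\mu_p:A_p\otimes B_p\to H^0(\cE(-1))=F .
\end{equation*}
A nonzero section of a vector bundle is nonzero at the generic point. So
$\mu_p$ is a nonsingular pairing by Lemma \ref{lem:relative resolution}.(3).

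\begin{theorem}\label{thm:decomposition}
For all $p\geq 0$,
\begin{align*}
\beta_{p+1,1}(X,L)&=(p+1)\binom{f}{p+2}+h^0(N_1(-p))\binom{f}{p}
+\dim\ker\gamma_p(\mu_p),\\
\beta_{p,2}(X,L)&=h^1(N_2(1-p))\binom{f}{p-1}+\dim\coker\gamma_p(\mu_p).
\end{align*}
The only other nonzero entry of $\beta(X,L)$ is $\beta_{0,0}=1$.
\end{theorem}

\begin{theorem}\label{thm:numerical}
For $p\geq 0$, put $u=h^0(N_2(1-p))$ and $v=h^1(N_1(-p))$. Then
\begin{align*}
\beta_{p+1,1}(X,L)&=(p+1)\binom{f}{p+2}+h^0(N_1(-p))\binom{f}{p}+\Psi_{f,p}(u,v),\\
\beta_{p,2}(X,L)&=h^1(N_2(1-p))\binom{f}{p-1}+\Phi_{f,p}(u,v).
\end{align*}
In particular, $\beta(X,L)$ depends only on $f$ and on the splitting types of
$N_1$ and $N_2$.
\end{theorem}

Both theorems rest on the following description of the Koszul homology sheaves
of $\cI$.

\begin{proposition}\label{prop:extension}
For $p\geq 0$, put $\cG_p:=\cH_{p,p+2}(\cI)$.
\begin{enumerate}
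\item[(1)] $\cH_{i,p+2}(\cI)=0$ for $i\neq p$, and there is an exact sequence
\begin{equation}\label{eq:extension}
0\to\Wedge^pF\otimes N_1(-p)\to\cG_p\to\Wedge^{p-1}F\otimes N_2(1-p)\to 0 .
\end{equation}
\item[(2)] The connecting map from $H^0$ of the last term of
$(\ref{eq:extension})$ to $H^1$ of the first term is $\gamma_p(\mu_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $n=p+2$. By Lemma \ref{lem:Koszul}.(1), the only Koszul homology of
$N_1\otimes\cS[-2]$ is $\Wedge^p\cM\otimes N_1$, in position $p$. The only
Koszul homology of $N_2\otimes\cS[-3]$ is $\Wedge^{p-1}\cM\otimes N_2$, in
position $p-1$. Now apply the long exact homology sequence of (\ref{eq:HB}) and
use $\cM=F\otimes\cO_{\P^1}(-1)$.
\smallskip

\noindent (2) There is nothing to prove for $p=0$, so let $p\geq 1$. We regard
$N_2$ as a subbundle of $\cE\otimes N_1$ by means of $\phi$. Then $\cI_1=0$,
$\cI_2=N_1$ and $\cI_3=(\cE\otimes N_1)/N_2$. Hence $\cG_p$ is the preimage of
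$\Wedge^{p-1}V\otimes N_2$ under
\begin{equation*}
\partial:\Wedge^pV\otimes N_1\to\Wedge^{p-1}V\otimes\cE\otimes N_1 ,
\end{equation*}
and the surjection in (\ref{eq:extension}) is induced by $\partial$. For $p=1$
we obtain the sequence
\begin{equation}\label{eq:G1}
0\to\cM\otimes N_1\to\cG_1\to N_2\to 0 ,
\end{equation}
which is the pullback of $(\ref{eq:evaluation})\otimes N_1$ along
$N_2\subset\cE\otimes N_1$.

Let $z$ and $w$ be local sections of $\cG_1$ and $\Wedge^{p-1}\cM$. As
$\partial w=0$, we have $\partial(z\wedge w)=w\otimes\partial z$. So the wedge
product defines a morphism of exact sequences from
$(\ref{eq:G1})\otimes\Wedge^{p-1}\cM$ to (\ref{eq:extension}), which is the
identity on the last terms. Therefore the connecting map of
(\ref{eq:extension}) is
\begin{equation*}
w\otimes x\mapsto\delta(x)\wedge w\qquad(w\in\Wedge^{p-1}F,\ x\in A_p),
\end{equation*}
where $\delta:A_p\to F\otimes H^1(N_1(-p))=F\otimes B_p^*$ is the connecting
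map of (\ref{eq:G1}) twisted by $\cO_{\P^1}(1-p)$.

It remains to evaluate $\delta(x)$ on an element
$y\in B_p=\Hom(N_1(1-p),\cO_{\P^1}(-1))$. Such a $y$ maps the twisted sequence
(\ref{eq:G1}) to
\begin{equation*}
0\to\cM(-1)\to V\otimes\cO_{\P^1}(-1)\to\cE(-1)\to 0 .
\end{equation*}
On $H^0$ of the last terms, it sends $x$ to $\mu_p(x\otimes y)$. On $H^1$ of the
first terms, it is the evaluation at $y$ given by Serre duality. The connecting
map of the displayed sequence is our identification $H^0(\cE(-1))=F$. Thus
$\delta(x)(y)=\mu_p(x\otimes y)$.
\end{proof}
\smallskip

\noindent {\bf Proof of Theorem \ref{thm:decomposition}.} By Lemma
\ref{lem:relative resolution}.(2), we may use Lemma \ref{lem:Koszul}.(2) to
compute $\beta(X,L)$. The rings $R(X,L)$ and $\Sym V$ agree in degrees at most
one. So the only nonzero $\beta_{i,q}$ with $i+q\leq 1$ is $\beta_{0,0}=1$.

Now let $n=p+2$ with $p\geq 0$. Consider the long exact homology sequence of
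$0\to\cI\to\cS\to\cA\to 0$. Lemma \ref{lem:Koszul}.(1) and Proposition
\ref{prop:extension}.(1) show that
\begin{equation*}
\cH_{p+2,n}(\cA)=\Wedge^{p+2}F\otimes\cO_{\P^1}(-p-2),\qquad
\cH_{p+1,n}(\cA)=\cG_p ,
\end{equation*}
and that the other sheaves $\cH_{i,n}(\cA)$ vanish. Hence the only Betti numbers
of total degree $n$ which can be nonzero are
\begin{equation*}
\beta_{p+1,1}=(p+1)\binom{f}{p+2}+h^0(\cG_p)\quad\mbox{and}\quad
\beta_{p,2}=h^1(\cG_p).
\end{equation*}
The cohomology sequence of (\ref{eq:extension}) and Proposition
\ref{prop:extension}.(2) now give the stated formulas. \qed
\medskip

\noindent {\bf Proof of Theorem \ref{thm:numerical}.} The pairing $\mu_p$ is
nonsingular, with $\dim A_p=u$ and $\dim B_p=v$. So the result follows from
Theorem \ref{thm:decomposition} and Proposition \ref{prop:rank} below. \qed

\section{The ranks of the Koszul maps $\gamma_p(\mu)$}
\noindent This section is independent of Section 3. We show that all
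nonsingular pairings of a given size have Koszul maps of the same ranks, and we
compute these ranks.

\begin{proposition}\label{prop:rank}
Let $\mu:A\otimes B\to F$ be a nonsingular pairing over $\Bbbk$, where
$\dim A=u$, $\dim B=v$ and $\dim F=f$. Then for all $p\geq 0$,
\begin{equation*}
\dim\ker\gamma_p(\mu)=\Psi_{f,p}(u,v)\quad\mbox{and}\quad
\dim\coker\gamma_p(\mu)=\Phi_{f,p}(u,v).
\end{equation*}
\end{proposition}

The proof comes after a remark and a corollary.

\begin{remark}\label{rmk:Hopf}
If $u,v\geq 1$, then $f\geq u+v-1$, because the components of $\mu$ are $f$
sections of an ample line bundle on $\P^{u-1}\times\P^{v-1}$ with no common
zero. Equality is the boundary format of the theory of hyperdeterminants. In
that case the proposition says that all Koszul maps have maximal rank. This case
is not new: it belongs with the determinantal formulas of \cite{WZ}, and see
also \cite{BEKS}. Vanishing theorems for linear complexes attached to pairings
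are due to M.~Green \cite{G2} and to D.~Eisenbud and S.~Popescu \cite{EP}. For
$f>u+v-1$, the kernel and the cokernel can both be nonzero, and this is the case
that matters here.
\end{remark}

\begin{corollary}\label{cor:nonvanishing}
In the situation of Proposition \ref{prop:rank}, $\gamma_p(\mu)$ fails to be
surjective if and only if $v\geq 1$ and $p\leq f-u$.
\end{corollary}

\begin{proof}
If $uv=0$, the cokernel has dimension $v\binom{f}{p}$ and the claim is clear.
Otherwise all terms of $\Phi_{f,p}(u,v)$ are nonnegative, by Remark
\ref{rmk:Hopf}. The $i$-th term is positive exactly when $0\leq i\leq v-1$ and
$0\leq p-i\leq f+1-u-v$. Such an $i$ exists if and only if $p\leq f-u$.
\end{proof}
\smallskip

\noindent {\bf Proof of Proposition \ref{prop:rank}.} If $u=0$ then
$\Psi_{f,p}(u,v)=0$, and if $v=0$ then $\Phi_{f,p}(u,v)=0$. In both cases
$\gamma_p(\mu)=0$ and the assertion follows from (\ref{eq:difference}). So we
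assume that $u,v\geq 1$.

We first show that the rank of $\gamma_p(\mu)$ depends only on $u,v,f$ and $p$.
We may assume that $1\leq p\leq f$, since otherwise the source or the target is
zero. Put $m=f+1-p$. A generator of $\Wedge^fF$ identifies $(\Wedge^pF)^*$ with
$\Wedge^{m-1}F$ and $(\Wedge^{p-1}F)^*$ with $\Wedge^mF$. Up to sign, the
transpose of $\gamma_p(\mu)$ is then
\begin{equation}\label{eq:transpose}
\gamma_m(\mu'):\Wedge^{m-1}F\otimes B\to\Wedge^mF\otimes A^*,
\end{equation}
where $\mu'$ is obtained from $\mu$ by interchanging $A$ and $B$.

Let $\P=\P^{u-1}$ be the space of lines in $A$. As $\mu$ is nonsingular, it
defines an exact sequence of vector bundles
\begin{equation*}
0\to B\otimes\cO_\P(-1)\to F\otimes\cO_\P\to Q\to 0 ,
\end{equation*}
where $Q$ has rank $f-v$. Taking the $m$-th exterior power and twisting, we get
the resolution
\begin{equation*}
0\to\mathcal C_m\to\cdots\to\mathcal C_1\to\mathcal C_0\to(\Wedge^mQ)(1)\to 0,
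\qquad \mathcal C_i=\Wedge^{m-i}F\otimes\Gamma^iB\otimes\cO_\P(1-i),
\end{equation*}
in which $\Gamma^i$ denotes the $i$-th divided power. For $j\geq 1$, the group
$H^j(\mathcal C_i)$ can be nonzero only if $j=u-1$ and $i\geq u+1$. So it
vanishes whenever $i\leq j+1$. Breaking the resolution into short exact
sequences, we find that $(\Wedge^mQ)(1)$ has no higher cohomology and that
\begin{equation*}
H^0(\mathcal C_1)\to H^0(\mathcal C_0)\to H^0\big((\Wedge^mQ)(1)\big)\to 0
\end{equation*}
is exact. The first map here is (\ref{eq:transpose}), up to sign. Therefore
\begin{equation}\label{eq:Euler}
\dim\ker\gamma_p(\mu)=h^0\big((\Wedge^mQ)(1)\big)
=\sum_{i=0}^m(-1)^i\chi(\mathcal C_i),
\end{equation}
and the last expression depends only on $u,v,f$ and $p$.

If $p\leq v$, then $m$ exceeds the rank of $Q$, and $\gamma_p(\mu)$ is injective
by (\ref{eq:Euler}). Applying this to (\ref{eq:transpose}), we see that
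$\gamma_p(\mu)$ is surjective if $p\geq f+1-u$. Both statements are trivially
true also for $p=0$ and for $p>f$.

Next, suppose that $f=u+v-1$. Then $\gamma_p(\mu)$ is injective for $p\leq v$
and surjective for $p\geq v$. The dimensions of its source and target differ by
$u\binom{f}{p-1}-v\binom{f}{p}=(p-v)\binom{u+v}{p}$. Hence
\begin{equation}\label{eq:boundary}
\dim\ker\gamma_p(\mu)=(p-v)_+\binom{u+v}{p},\qquad
\dim\coker\gamma_p(\mu)=(v-p)_+\binom{u+v}{p}.
\end{equation}

In general $f\geq u+v-1$, so we can write $F=F_0\oplus F_1$ with
$\dim F_0=u+v-1$. Multiplication of polynomials of degree $<u$ by polynomials of
degree $<v$ gives a nonsingular pairing $\mu_0:A\otimes B\to F_0$. By the first
part of the proof, we may replace $\mu$ by the composition of $\mu_0$ with the
inclusion $F_0\subset F$. Then
\begin{equation*}
\gamma_p(\mu)=\bigoplus_{i\geq 0}\gamma_i(\mu_0)\otimes
{\rm id}_{\bigwedge^{p-i}F_1}.
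\end{equation*}
Since $\dim F_1=f+1-u-v$, applying (\ref{eq:boundary}) to each summand gives the
sums (\ref{eq:PhiPsi}). \qed

\section{Computation of $\beta(X,L)$ for curves and toric surfaces}
\noindent By Theorem \ref{thm:numerical}, it remains to identify $N_1$ and $N_2$
in the cases of interest. We begin with a curve $C$ as in Problem ($\dagger$).

\begin{proposition}\label{prop:bundles}
Let $L$ be a line bundle of degree $d$ on $C$ with $H^1(C,L\otimes T^{-1})=0$.
Then $\cE=\pi_*L$ is globally generated of degree $f=d-g-2$, and
$C\subset\P(\cE)$ is a cubic fibration with
\begin{equation*}
N_2\cong(\pi_*\cO_C/\cO_{\P^1})(f)\quad\mbox{and}\quad
N_1^\vee\cong\pi_*(L\otimes\omega_C^{-1})(g-f).
\end{equation*}
\end{proposition}

\begin{proof}
The bundle $\cE$ has rank three and $H^1(\cE(-1))=0$. So it is globally
generated, of degree $\chi(L)-3=d-g-2$. The surjection $\pi^*\cE\to L$ embeds
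$C$ in $\P(\cE)$, and each fiber $C_t$ is embedded in a plane by the complete
linear system $H^0(L|_{C_t})$. Thus $C_t$ is a nondegenerate subscheme of length
three, and $C$ is a cubic fibration.

The relative canonical bundle of $\rho$ is
$\omega_\rho=\rho^*\cO_{\P^1}(f)(-3H)$. Hence (\ref{eq:HB sheaves}) gives
\begin{equation*}
\pi_*\cO_C/\cO_{\P^1}\cong R^1\rho_*\cI_C\cong
N_2\otimes R^2\rho_*\cO_{\P(\cE)}(-3H)\cong N_2(-f).
\end{equation*}
In particular $\deg N_1=\deg N_2=2f-g-2$.

We can also use (\ref{eq:HB sheaves}) to compute
$\mathcal{E}xt^2(\cO_C,\omega_\rho)\cong\omega_C\otimes T^2$. Restricting the
resulting presentation to $C$, we get an exact sequence
\begin{equation*}
\pi^*N_1^\vee\otimes L^{-1}\overset{\phi^\vee}{\longrightarrow}\pi^*N_2^\vee
\to\omega_C\otimes T^{2-f}\to 0 .
\end{equation*}
So the image of $\phi^\vee$ is a line subbundle $J$ of $\pi^*N_2^\vee$, and
taking determinants shows that $J\cong\omega_C^{-1}\otimes T^{g-f}$. By
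adjunction, we obtain a map
\begin{equation*}
\theta:N_1^\vee\to\pi_*(J\otimes L)\subset N_2^\vee\otimes\cE .
\end{equation*}
The composite is the map defined by $\phi$, so $\theta$ is injective by Lemma
\ref{lem:relative resolution}.(3). Its source and target have rank three, and
\begin{equation*}
\deg\pi_*(J\otimes L)=\deg(J\otimes L)-g-2=d-3f=g+2-2f=\deg N_1^\vee .
\end{equation*}
Therefore $\theta$ is an isomorphism.
\end{proof}
\smallskip

\noindent {\bf Proof of Theorem \ref{thm:trigonal}.} We have $f-p=g-1-a$ and
$e_1+e_2=g-2$. So Proposition \ref{prop:bundles} gives
\begin{equation*}
N_2(1-p)\cong\cO_{\P^1}(e_1-a)\oplus\cO_{\P^1}(e_2-a)\quad\mbox{and}\quad
N_1^\vee(p-2)\cong\pi_*D .
\end{equation*}
Thus $h^0(N_2(1-p))=u$ and $h^1(N_2(1-p))=u'$. By Serre duality,
$h^1(N_1(-p))=v$ and $h^0(N_1(-p))=v'$. Now apply Theorems
\ref{thm:decomposition} and \ref{thm:numerical}. \qed
\medskip

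\noindent {\bf Proof of Corollary \ref{cor:Np}.} We determine when
$\beta_{p,2}\neq 0$, for $0\leq p\leq f+1=d-g-1$. If $a\leq e_1+1$, then $u'=0$
and $u=g-2a$, so the inequality $p\leq f-u$ means that $a\geq 1$. By Corollary
\ref{cor:nonvanishing}, in this case $\beta_{p,2}\neq 0$ exactly when $a\geq 1$
and $v\geq 1$. If $a\geq e_1+2$, then $a\geq 1$ and $u'\geq 1$. In this case
$\beta_{p,2}\neq 0$ for $p\geq 1$, while $\beta_{0,2}=v$. Altogether,
$\beta_{p,2}\neq 0$ if and only if
\begin{equation*}
(a\geq 1\ \mbox{ and }\ v\geq 1)\quad\mbox{or}\quad
(p\geq 1\ \mbox{ and }\ a\geq e_1+2).
\end{equation*}
Both conditions persist when $p$ increases. Hence $N_p$ is equivalent to
$\beta_{p,2}=0$, and the corollary follows. \qed
\medskip

\noindent {\bf Proof of Corollary \ref{cor:large degree}.} The bundle
$\omega_C\otimes T^{-1}$ has a nonzero section, so $H^1(C,L\otimes T^{-1})=0$
and Theorem \ref{thm:trigonal} applies. By (\ref{eq:difference}) and
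Riemann-Roch, $\beta_{p+1,1}-\beta_{p,2}$ depends only on $d$, $g$ and $p$. We
have just seen that $\beta_{p,2}=0$ for $a\leq 0$. So it suffices to consider
$\beta_{p+1,1}$ for $a\geq 1$. In this range,
\begin{equation*}
v'=0\quad\mbox{and}\quad v=d-3g+3a=p+1-(g-2a).
\end{equation*}
In particular, the table depends only on $d$, $g$ and $e_1$.
\smallskip

\noindent (1) If $2a>g-2$, then $v\geq p$ and $\Psi_{f,p}(u,v)=0$, as asserted.
If $2a\leq g-2$, then $e_2-e_1\leq 3$ implies $a\leq e_1+1$. So $u=g-2a$,
$u+v=p+1$ and $f+1-u-v=g-1-a$. Now substitute $j=p-i$ in $\Psi_{f,p}(u,v)$.
\smallskip

\noindent (2) The sufficiency has been shown. For the necessity, let the two
curves have invariants $e_1<\tilde e_1$, where $e_2-e_1\geq 4$. Choose $p$ so
that $a=e_1+2$. Then $2a\leq g-2$, and $v\leq p-1$. Put $u_0=g-2a$. The value of
$u$ is $u_0+1$ for the first curve and $u_0$ for the second. By Pascal's rule,
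\begin{equation*}
\Psi_{f,p}(u_0+1,v)-\Psi_{f,p}(u_0,v)
=\sum_{i\geq v}\binom{p+1}{i}\binom{g-2-a}{p-1-i}.
\end{equation*}
All terms are nonnegative, and the one with $i=p-1$ is positive. So the two
values of $\beta_{p+1,1}$ differ. \qed
\medskip

The remaining case of Problem ($\dagger$) involves no cancellation. It is the
usual computation for a divisor on a scroll (cf. \cite{S}, \cite{MS} and
\cite{Hof}), and we include it for completeness.

\begin{proposition}\label{prop:surface scroll}
Let $L$ be a very ample line bundle of degree $d$ on $C$ such that
$H^1(C,L\otimes T^{-1})\neq 0$. Put $f=h^0(C,L)-2$ and $b=3f-d$. Then
$\beta_{0,0}=1$,
\begin{equation*}
\beta_{p,1}=p\binom{f}{p+1},\quad
\beta_{p,2}=(b+2-p)_+\binom{f}{p-1},\quad
\beta_{p,3}=(p-b-1)_+\binom{f}{p}
\end{equation*}
for $p\geq 0$, and all other entries of $\beta(C,L)$ vanish.
\end{proposition}

\begin{proof}
Let $\cE\subset\pi_*L$ be the sum of the summands of nonnegative degree, so that
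$H^0(\cE)=H^0(L)$. By assumption its rank is at most two. The embedding by $|L|$
factors through $\P(\cE)$. So $\cE$ has rank two and degree $f$, and $C$ is a
divisor on $\P(\cE)$. From $H\cdot C=d$ we get
$\cI_C=\rho^*\cO_{\P^1}(b)(-3H)$. Thus
$\cI=\bigoplus_q\rho_*\cI_C(qH)$ is isomorphic to $\cS(b)[-3]$. The algebra
$\cA=\cS/\cI$ satisfies $\cA_q=\pi_*L^q$ for $q\geq 2$, and hence
$R(C,L)=\bigoplus_qH^0(\cA_q)$. By Lemma \ref{lem:Koszul}.(1), its only Koszul
homology sheaves are
\begin{equation*}
\cH_{n,n}(\cA)=\Wedge^nF\otimes\cO_{\P^1}(-n)\quad\mbox{and}\quad
\cH_{n-2,n}(\cA)=\Wedge^{n-3}F\otimes\cO_{\P^1}(b+3-n).
\end{equation*}
The formulas now follow from Lemma \ref{lem:Koszul}.(2).
\end{proof}

\begin{example}
(1) Let $C$ be a trigonal curve of genus $5$ and let $L$ be any line bundle of
degree $12$. Then $(e_1,e_2)=(1,2)$ and $f=5$. Put
\begin{equation*}
x=\binom{h^0(L\otimes\omega_C^{-1})+3}{4}\quad\mbox{and}\quad
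y=10\,h^1(L\otimes\omega_C^{-1}\otimes T).
\end{equation*}
By Theorem \ref{thm:trigonal}, the curve $C\subset\P^7$ has the table
\medskip

\begin{center}
$\beta(C,L)=$
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$p$           & $0$ & $1$  & $2$  & $3$    & $4$   & $5$  & $6$ \\\hline\hline
$\beta_{p,2}$ & $0$ & $0$  & $x$  & $20+y$ & $40$  & $24$ & $5$ \\\hline
$\beta_{p,1}$ & $0$ & $16$ & $40$ & $30+x$ & $4+y$ & $0$  & $0$ \\\hline
$\beta_{p,0}$ & $1$ & $0$  & $0$  & $0$    & $0$   & $0$  & $0$ \\\hline
\end{tabular}.
\end{center}
\medskip

\noindent The value of $\beta_{2,2}$ agrees with Theorem \ref{thm:LLP}.
\smallskip

\noindent (2) Let $C$ be a general curve of genus $4$, and take $d=12$ and
$p=4$. Then $a=1$ and $u=2$. If $L\neq\omega_C^2$, then $(v,v')=(3,0)$ and
$\beta_{5,1}=5+0+5=10$. If $L=\omega_C^2$, then $(v,v')=(4,1)$ and
$\beta_{5,1}=5+15+0=20$. These are the two values found in the introduction of
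\cite{LLP}.
\end{example}

We turn to toric surfaces. Let $\Delta\subset\mathbb R^2$ be a lattice polygon
and let $(X_\Delta,L_\Delta)$ be the polarized toric surface which it defines.
Recall that every lattice point of $q\Delta$ is a sum of $q$ lattice points of
$\Delta$. So $R(X_\Delta,L_\Delta)$ is the homogeneous coordinate ring of
$X_\Delta$. The \textit{lattice width} of $\Delta$ is the least height of a
horizontal strip which contains a unimodular image of $\Delta$.

\begin{theorem}\label{thm:toric}
Let $\Delta\subset\mathbb R\times[0,3]$ be a lattice polygon of lattice width
three. Let $\ell(q,i)+1$ be the number of lattice points of $q\Delta$ at height
$i$. Put $\ell_i=\ell(1,i)$, $f=\ell_0+\ell_1+\ell_2+\ell_3$ and
\begin{gather*}
n_2=\ell_0+2\ell_1+\ell_2-\ell(2,2),\quad n_3=f-\ell(2,3),\quad
n_4=\ell_1+2\ell_2+\ell_3-\ell(2,4),\\
m_j=n_2+n_3+n_4-f-\ell_1-\ell_2+\ell(3,j)\quad\mbox{for $j=4,5$}.
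\end{gather*}
Then $\beta(X_\Delta,L_\Delta)$ is given by the formulas of Theorem
\ref{thm:numerical} with
\begin{equation*}
N_1=\cO_{\P^1}(n_2)\oplus\cO_{\P^1}(n_3)\oplus\cO_{\P^1}(n_4)\quad\mbox{and}\quad
N_2=\cO_{\P^1}(m_4)\oplus\cO_{\P^1}(m_5).
\end{equation*}
In particular, it does not depend on the characteristic of $\Bbbk$.
\end{theorem}

\begin{proof}
First we check that $\Delta$ has lattice points at each of the heights
$0,1,2,3$. It has vertices at heights $0$ and $3$. By symmetry, it is enough to
rule out that there is no lattice point at height $1$. In that case, after an
integral shear and translation, $\Delta$ contains $(0,0)$ and its slice at
height $1$ lies in the open interval $(0,1)$. By convexity, every lattice point
$(s,i)\in\Delta$ with $i\geq 2$ has $0<s<i$. For lattice points $(s,0)$ and
$(s',3)$ of $\Delta$ we get $0<2s+s'<3$, so $s=0$. Hence
$\Delta\subset[0,2]\times\mathbb R$, contrary to the assumption on the width. It
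follows that $q\Delta$ has lattice points at each height $0,\ldots,3q$.

Let $x$ be a coordinate on $\P^1$. Let $\cA\subset\Bbbk(x)[y,z]$ be the sheaf of
$\cO_{\P^1}$-algebras generated by the monomials $x^sy^iz$ for the lattice
points $(s,i)\in\Delta$, graded by the degree in $z$. Then
\begin{equation*}
\cA_q\cong\bigoplus_{i=0}^{3q}\cO_{\P^1}(\ell(q,i))\quad\mbox{and}\quad
\bigoplus_qH^0(\cA_q)=R(X_\Delta,L_\Delta).
\end{equation*}
Over the chart ${\rm Spec}\,\Bbbk[x]$, the previous paragraph shows that $\cA$
is the semigroup ring of all lattice points in the cone spanned by
$\Delta\times\{1\}$ and $(1,0,0)$. Such a ring is Cohen-Macaulay by Hochster's
theorem \cite{Hoc}, and the same holds over the other chart. So the fibers of
$\cA$ are standard graded Cohen-Macaulay rings with Hilbert function $3q+1$.
Thus $\Proj\cA\subset\P(\cE)$ is a cubic fibration, where $\cE=\cA_1$ has degree
$f$, and $\cA$ is the algebra of Lemma \ref{lem:relative resolution}.

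The sequence (\ref{eq:HB}) is also graded by the degree in $y$, which we call
the weight. The generic fiber is the twisted cubic $(1:y:y^2:y^3)$. So $N_1$ is
a sum of line bundles of weights $2,3,4$, and $N_2$ is a sum of line bundles of
weights $4,5$. Comparing degrees, weight by weight, in the exact sequences
\begin{equation*}
0\to N_1\to\cS_2\to\cA_2\to 0\quad\mbox{and}\quad
0\to N_2\to N_1\otimes\cE\to\cS_3\to\cA_3\to 0
\end{equation*}
shows that these line bundles have degrees $n_2,n_3,n_4$ and $m_4,m_5$.
\end{proof}
\smallskip

\noindent {\bf Proof of Theorem \ref{thm:(3,n)}.} The proof of Theorem
\ref{thm:toric} uses the width only to find lattice points at all four heights.
So it applies to $\Delta=[0,n]\times[0,3]$ for every $n\geq 2$. Here
$\ell(q,i)=qn$. Hence $f=4n$, $N_1=\cO_{\P^1}(2n)^{\oplus 3}$ and
$N_2=\cO_{\P^1}(3n)^{\oplus 2}$, and so
\begin{equation*}
u=2(3n+2-p)_+\quad\mbox{and}\quad v=3(p-2n-1)_+ .
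\end{equation*}
In the first range $v=0$, and in the third range $u=0$. In the middle range
$u+v=p+1$, and we substitute $j=p-i$ in $\Phi_{f,p}(u,v)$. The formula for
$\beta_{p+1,1}$ follows from (\ref{eq:difference}). \qed

\begin{example}
(1) For $n=3$, Theorem \ref{thm:(3,n)} shows that the table ends with
\medskip

\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$p$           & $10$  & $11$  & $12$ & $13$ \\\hline\hline
$\beta_{p,2}$ & $165$ & $144$ & $39$ & $4$  \\\hline
$\beta_{p,1}$ & $780$ & $22$  & $0$  & $0$  \\\hline
\end{tabular}.
\end{center}
\medskip

\noindent This agrees with the machine computation in \cite[Section 2]{BCE}.
\smallskip

\noindent (2) Theorem \ref{thm:(3,n)} also determines the canonical Betti table
of every smooth curve $Y\subset X=\P^1\times\P^1$ of bidegree $(5,n+2)$, by the
reduction to the surface used in \cite{CCDL2}. Indeed, $Y$ has genus $g=4n+4$
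and $\omega_Y=L|_Y$. Let $W=\bigoplus_qH^0(X,\omega_X\otimes L^q)$ be the
canonical module of the Cohen-Macaulay ring $R(X,L)$. As
$H^1(X,\omega_X\otimes L^q)=0$ for all $q$, there is an exact sequence
\begin{equation*}
0\to W[-1]\to R(X,L)\to R(Y,\omega_Y)\to 0 .
\end{equation*}
The first map is multiplication by the equation of $Y$, which can be written as
$\sum x_is_i$ with $x_i\in H^0(L)$ and $s_i\in H^0(\omega_X^{-1})$. Linear forms
act as zero on $\Tor(-,\Bbbk)$, so this map induces zero there. By duality, for
$1\leq p\leq g-3$ we get
\begin{equation*}
\beta_{p,1}(Y,\omega_Y)=\beta_{g-2-p,2}(Y,\omega_Y)
=\beta_{p,1}(X,L)+\beta_{g-2-p,2}(X,L).
\end{equation*}
\end{example}

\begin{remark}
The degree three of the fibers is essential to our argument. For a curve of
gonality at least four embedded in large degree, or a polygon of lattice width
at least four, the relative resolution of the ideal has more than two terms.
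The cancellation is then no longer governed by a single nonsingular pairing, and
we make no claim about those cases.
\end{remark}

\end{document}
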